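\documentclass[eqsecnum,prd,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}

\title{Convergent path integrals and pseudoclassical description of mixed
massive neutrinos in general external backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ massive Majorana (Weyl) neutrinos in inhomogeneous and
time-dependent matter and electromagnetic fields, retaining all nondiagonal
potentials and transition moments. We show that the usual proper-time
representation diverges in sufficiently polarized matter, and that its
$\ii\epsilon$ prescription selects a wrong propagator when the polarization term
exceeds the mass. Then we square the wave operator in another way and construct a
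path integral whose time slicing converges for every smooth bounded background.
We prove that its proper-time integral gives the causal propagator in all static
backgrounds, and in all nonstationary ones whose total variation is less than the
sum of the initial and final energy gaps. This bound is sharp. Stronger localized
pulses are treated by analytic continuation. For arbitrary time dependence, the
in-vacuum propagator is a composition of three convergent path integrals. We also
derive a locally supersymmetric pseudoclassical action whose quantization gives the
wave equation of the complete mixed system. Finally, the results are extended to
mixed Dirac neutrinos.
\end{abstract}

\maketitle

\section{Introduction\label{sec:INTR}}

Dense matter and electromagnetic fields can strongly modify neutrino oscillations.
The interactions responsible for this are, as a rule, nondiagonal in the mass basis.
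For Majorana neutrinos all the dipole moments are of the transition type. Thus a
field theory description of these effects requires the propagator of the whole mixed
system in the background.

Path integrals relate propagators to pseudoclassical actions of the Berezin-Marinov
type~\cite{BM}. They were constructed for an electromagnetic field in Ref.~\cite{FG}
and for torsion in Ref.~\cite{GGS}. Dvornikov and Gitman~\cite{DG} quantized the
massive Weyl field and applied this method to neutrinos. They kept the diagonal
interactions only and left the remaining ones to perturbation theory. Propagators of
mixed neutrinos in uniform matter and in a uniform magnetic field were later found in
Refs.~\cite{Dvo24,Dvo25}. Matrix-valued couplings of all types were included in the
Euclidean one-loop effective action in Ref.~\cite{DHG} (see also Ref.~\cite{Bas24}).

The worldline representations just mentioned are formal. A convergent path integral
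for the Cauchy problem of the Dirac equation, sliced in the coordinate time, was given
by Ichinose~\cite{Ich}. For scalar fields, the causal propagator was identified with
a boundary value of the resolvent in Refs.~\cite{DS,Vasy}, where the wave operator is
self-adjoint. The squared Dirac operator lacks this property. Its resolvent on small
perturbations of Minkowski space was shown in Ref.~\cite{DVW} to be meromorphic, with
possible complex poles. We know of no earlier proof that a Lorentzian worldline
integral converges to the causal propagator in the presence of axial or dipole
couplings.

Here we give such a proof, for the complete nondiagonal system. In
Sec.~\ref{sec:QUANT} we quantize this system and find when its causal propagator
exists. In Sec.~\ref{sec:SQUARE} we show that the representation of
Refs.~\cite{GGS,DG} fails already for one neutrino in uniform polarized matter, and we
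introduce a new proper-time operator. The corresponding path integral is constructed
in Sec.~\ref{sec:PATH}. Our main result, statements (A)--(C) of Sec.~\ref{sec:MAIN},
identifies it with the causal propagator. The pseudoclassical action is derived in
Sec.~\ref{sec:ACTION}, and Dirac neutrinos are discussed in Sec.~\ref{sec:DIRAC}.
Section~\ref{sec:CONCL} contains a summary.

\section{Classical and quantum theory of mixed Weyl fields\label{sec:QUANT}}

We use the conventions of Ref.~\cite{DG}, in which $\sigma^{\mu}=(1,-\bm{\sigma})$,
$\bm{\alpha}=\mathrm{diag}(\bm{\sigma},-\bm{\sigma})$,
$\gamma^{5}=\mathrm{diag}(1,-1)$, and both off-diagonal blocks of $\beta=\gamma^{0}$
equal $-1$. Let $\eta=(\eta_{a})$ be $N$ Grassmann-odd two-component spinors with the
Lagrangian
\begin{equation}\label{Lagr}
  \mathcal{L}=\ii\eta^{\dagger}\sigma^{\mu}\partial_{\mu}\eta
  -\eta^{\dagger}g^{\mu}\sigma_{\mu}\eta
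  -\frac{1}{2}\left(\eta^{\dagger}\mathcal{N}\,\ii\sigma_{2}\eta^{\ast}
  +\text{H.c.}\right),\qquad
  \mathcal{N}=-M+d\,(\bm{\sigma}\mathbf{F}),\qquad
  \mathbf{F}=\mathbf{B}-\ii\mathbf{E}.
\end{equation}
The matter potentials $g^{\mu}$ are Hermitian $N\times N$ matrices. The mass matrix
$M$ is complex symmetric, and the matrix $d$ of transition moments is complex
antisymmetric. For diagonal $M$ and $d=\varepsilon-\ii\mu$, this is the complete system
written in Sec.~IV of Ref.~\cite{DG}. The column
$\psi=(\ii\sigma_{2}\eta^{\ast},\eta)$ obeys
\begin{equation}\label{Kdef}
  K\psi=0,\qquad K=\ii\partial_{t}-H(t),\qquad H=\bm{\alpha}\mathbf{p}+V,\qquad
  V=\begin{pmatrix}
    -g^{0\ast}+\bm{\sigma}\mathbf{g}^{\ast} & \mathcal{N}^{\dagger}\\
    \mathcal{N} & g^{0}+\bm{\sigma}\mathbf{g}
  \end{pmatrix},
\end{equation}
where $\mathbf{p}=-\ii\bm{\nabla}$.

Throughout the paper we assume that $V(x)$ is a Hermitian matrix, that it is smooth
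and bounded with all its derivatives, and that it does not depend on $t$ outside an
interval $I=[-t_{0},t_{0}]$. This interval may be enlarged when convenient. The mass
matrix is also allowed to depend on $x$. Uniform electromagnetic fields are admissible,
since only the field strengths enter $V$.

We write $\hh=L^{2}(\mathbb{R}^{3},\mathbb{C}^{4N})$ and denote the Sobolev spaces by
$\hh^{\sigma}$. The evolution operator $U(t,t')$ is unitary in $\hh$ and bounded in each
$\hh^{\sigma}$. We set $U=U(t_{0},-t_{0})$, $H_{\In}=H(-t_{0})$, and $H_{\Out}=H(t_{0})$.
The projectors on the positive and negative spectra of these Hamiltonians are
$\Pi_{\pm}^{\In,\Out}$, and the distances from zero to their spectra are
$\Delta_{\In,\Out}$.

The interaction contains no time derivatives. Hence the second-class constraints and
the Dirac brackets are those of the free theory~\cite{DG}, and the quantization gives
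$[\hat\psi(t,\mathbf{x}),\hat\psi^{\dagger}(t,\mathbf{y})]_{+}
=\delta^{3}(\mathbf{x}-\mathbf{y})$. The in-vacuum is the Gaussian state with
$\langle\hat\psi\hat\psi^{\dagger}\rangle=\varrho\equiv\Pi_{+}^{\In}
+\frac{1}{2}\Pi_{0}^{\In}$ at $t=-t_{0}$, where $\Pi_{0}^{\In}$ projects on the zero
modes, if there are any. The out-vacuum is defined analogously. The causal propagator is
\begin{equation}\label{Gdef}
  G(x,y)=-\ii\,
  \frac{\langle\Out|T\{\hat\psi(x)\hat\psi^{\dagger}(y)\}|\In\rangle}
  {\langle\Out|\In\rangle}.
\end{equation}
The two Weyl propagators of Ref.~\cite{DG} are obtained from its blocks,
$S_{1}=-G_{22}$ and $S_{2}=G_{21}\sigma_{2}$. In a static background,
\begin{equation}\label{Gstatic}
  G(t)=-\frac{\ii}{2}\left(\mathrm{sgn}\,t+\mathrm{sgn}\,H\right)e^{-\ii|H||t|}.
\end{equation}

Now let the background be nonstationary, with $\Delta_{\In},\Delta_{\Out}>0$, and
consider the causal problem
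\begin{equation}\label{causal}
  K\Psi=f,\qquad \Pi_{+}^{\In}\Psi(-t_{0})=y_{-},\qquad
  \Pi_{-}^{\Out}\Psi(t_{0})=y_{+},
\end{equation}
where $f$ is supported in $I$. The anticommutator and the definition of the vacua show
that $\Psi=Gf$ solves it with $y_{\pm}=0$. As usual, we take this as the definition of
$G$ also when the two vacua do not belong to one Fock space (cf.\ Refs.~\cite{BS,GW}).
By Duhamel's formula, solving Eq.~(\ref{causal}) amounts to inverting
$\mathcal{B}=\Pi_{-}^{\Out}U\Pi_{-}^{\In}$. In terms of the Bogoliubov blocks
$X_{\pm}=\Pi_{\pm}^{\Out}U\Pi_{\mp}^{\In}$, one has
$\mathcal{B}^{\dagger}\mathcal{B}=\Pi_{-}^{\In}-X_{+}^{\dagger}X_{+}$ and
$\mathcal{B}\mathcal{B}^{\dagger}=\Pi_{-}^{\Out}-X_{-}X_{-}^{\dagger}$. Therefore the
problem is well posed if and only if $\|X_{\pm}\|<1$. We call such backgrounds
\emph{regular}. For them,
\begin{gather}
  G(t,t')=-\ii\theta(t-t')U(t,t')
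  +\ii U(t,-t_{0})\mathcal{B}^{-1}\Pi_{-}^{\Out}U(t_{0},t'),\label{Gexpl}\\
  \|\Psi\|_{\infty}\le C\left(\|f\|+\|y_{-}\|+\|y_{+}\|\right).\label{apriori}
\end{gather}
Here $\|\Psi\|_{\infty}=\sup_{t\in I}\|\Psi(t)\|_{\hh}$, and $\|f\|$ is the norm in
$L^{2}(\mathbb{R}^{4})$.

Regularity is guaranteed by a bound on the total variation of the background,
\begin{equation}\label{var}
  w=\int\sup_{\mathbf{x}}\|\partial_{t}V(t,\mathbf{x})\|\,\dd t.
\end{equation}
Indeed, $U^{\dagger}H_{\Out}U-H_{\In}=W$, where
$W=\int U(t,-t_{0})^{\dagger}\dot{V}U(t,-t_{0})\,\dd t$ and $\|W\|\le w$. It follows that
$H_{\Out}X_{+}-X_{+}H_{\In}=\Pi_{+}^{\Out}UW\Pi_{-}^{\In}$. Integrating the derivative of
$e^{-r|H_{\Out}|}X_{+}e^{-r|H_{\In}|}$ with respect to $r$, we get
\begin{equation}\label{Xint}
  X_{+}=\int_{0}^{\infty}e^{-r|H_{\Out}|}\,\Pi_{+}^{\Out}UW\Pi_{-}^{\In}\,
  e^{-r|H_{\In}|}\,\dd r.
\end{equation}
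The block $X_{-}$ is treated in the same way, and so
\begin{equation}\label{DK}
  \|X_{\pm}\|\le\frac{w}{\Delta_{\In}+\Delta_{\Out}}.
\end{equation}
This is the Davis-Kahan inequality~\cite{DK} applied to the Heisenberg Hamiltonian.

Equation~(\ref{Xint}) has one more consequence, valid for any $w$. Since
$\||H_{\Out}|^{1/2}e^{-r|H_{\Out}|}\|\le r^{-1/2}$, the operator $X_{+}$ maps $\hh$ into
$\hh^{1/2}$. By duality,
\begin{equation}\label{smooth}
  X_{+}^{\dagger}:\ \hh^{-1/2}\to\hh\quad\text{is bounded}.
\end{equation}

Thus any background with $w<\Delta_{\In}+\Delta_{\Out}$ is regular. This condition cannot
be relaxed. Take $V=\beta m(t)$, where $m(t)$ decreases monotonically from $m$ to $-m$,
so that $w=2m=\Delta_{\In}+\Delta_{\Out}$. At $\mathbf{p}=0$ the evolution commutes with
$\beta$, whereas $\Pi_{-}^{\In}=(1-\beta)/2$ and $\Pi_{-}^{\Out}=(1+\beta)/2$. Hence
$\mathcal{B}$, which is continuous in $\mathbf{p}$, vanishes there and has no bounded
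inverse.

\section{Proper-time evolution in external fields\label{sec:SQUARE}}

Let us write the covariant wave operator as
$D=\gamma^{0}K=\ii\gamma^{\mu}\partial_{\mu}-\mathcal{U}$. The path integrals of
Refs.~\cite{GGS,DG} represent the inverse of $\mathcal{F}=-\ii\gamma^{5}D$ in the form
\begin{equation}\label{old}
  \mathcal{F}\left(\mathcal{F}^{2}+\ii\epsilon\right)^{-1}
  =-\ii\mathcal{F}\int_{0}^{\infty}\dd s\,e^{\ii s(\mathcal{F}^{2}+\ii\epsilon)},\qquad
  \mathcal{F}^{2}=\left(\ii\gamma^{\mu}\partial_{\mu}
  +\gamma^{5}\mathcal{U}\gamma^{5}\right)D.
\end{equation}

We test this formula on one Majorana neutrino in uniform matter, where
$D=\gamma p+(\gamma g)\gamma^{5}-m$ and $p=(\omega,\mathbf{p})$. In this case
$\mathcal{F}^{2}=p^{2}-g^{2}-m^{2}+[\gamma p,\gamma g]\gamma^{5}$. The last term is
traceless and its square is $4r^{2}$, with $r^{2}=(pg)^{2}-p^{2}g^{2}$. Therefore,
\begin{equation}\label{trace}
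  \mathrm{tr}\,e^{\ii s\mathcal{F}^{2}}=4e^{\ii s(p^{2}-g^{2}-m^{2})}\cos 2sr.
\end{equation}
If $g^{2}\ge0$, then $r$ is real, and $e^{\ii s\mathcal{F}^{2}}$ is polynomially bounded
in $p$.

Suppose that the matter polarization makes $g^{\mu}$ spacelike, and choose the frame in
which $g^{\mu}=(0,0,0,a)$, $a>0$. Then $r^{2}=a^{2}(\omega^{2}-p_{\perp}^{2})$. In the
open cone $p_{\perp}>|\omega|$, the cosine becomes the positive function $\cosh2s|r|$,
which grows exponentially with the momentum. Multiplication by a quadratic phase
preserves the class of tempered distributions. Hence the kernel of
$e^{\ii s\mathcal{F}^{2}}$ does not belong to this class for any $s>0$. Moreover, the
integral in Eq.~(\ref{old}) diverges exponentially wherever $2|r|>\epsilon$ in that cone.

One could try to define the integral by the left-hand side of Eq.~(\ref{old}). This
rational function of $\omega$ has the denominator
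\begin{equation}\label{poles}
  (p^{2}+a^{2}-m^{2}+\ii\epsilon)^{2}-4r^{2}
  =\prod_{\pm}\left[\omega^{2}-p_{\perp}^{2}-(\mathcal{E}\pm a)^{2}\right],\qquad
  \mathcal{E}=\sqrt{p_{3}^{2}+m^{2}-\ii\epsilon}.
\end{equation}
At $\epsilon=0$ it gives the known spectrum in an axial background (see, e.g.,
Refs.~\cite{KL,CHY}). Note that
$\mathrm{Im}(\mathcal{E}-a)^{2}=2(\mathrm{Re}\,\mathcal{E}-a)\,\mathrm{Im}\,\mathcal{E}$.
Let $a>m>0$, $p_{3}^{2}<a^{2}-m^{2}$, and $p_{\perp}\neq0$. Then this quantity is
positive for small $\epsilon$, so the positive energy pole of the lower branch
approaches the real axis from above. The pole is simple and has a nonzero residue.
Consequently, for $a>m$ the limit of Eq.~(\ref{old}) propagates these positive energy
modes backward in time and is not the causal propagator. No regularization of the path
integral that reproduces the resolvent can repair this.

The source of the divergence is a non-Hermitian first-order term in $\mathcal{F}^{2}$.
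It disappears if $\gamma^{5}\mathcal{U}\gamma^{5}$ is replaced by
$\gamma^{0}\mathcal{U}\gamma^{0}$, i.e., if $\ii\partial_{t}-H$ is multiplied by
$\ii\partial_{t}+H$. This elementary step is the real-time counterpart of the product of
the Euclidean Dirac operator with its adjoint used in Ref.~\cite{DHG}. In a
nonstationary background it is not enough, since the product still contains the
indefinite term $\ii\dot{V}$.

To control this term, we introduce a smooth real function $b(t)$, constant for
$t\le-t_{0}$ and for $t\ge t_{0}$, and a phase $\varphi(t)$ with $\dot\varphi=b$. We define
\begin{gather}
  V_{b}=V+b,\qquad R=H+b,\qquad
  K_{b}=\ii\partial_{t}-R=e^{-\ii\varphi}Ke^{\ii\varphi},\qquad
  K_{b}'=\ii\partial_{t}+R,\notag\\
  L=K_{b}K_{b}'=L_{1}+\ii\dot{V}_{b},\qquad L_{1}=-\partial_{t}^{2}-R^{2}.\label{Ldef}
\end{gather}
The function $b$ changes the wave equation only by a phase, but it adds $\dot{b}$ to the
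imaginary part of $L$. Let $\kappa\ge0$ be a constant such that $\dot{V}_{b}\ge-\kappa$.
One can take $\kappa=0$ whenever $\dot{b}(t)\ge\sup_{\mathbf{x}}\|\dot{V}\|$.

The operator $L_{1}$ is symmetric on $C_{0}^{\infty}(\mathbb{R}^{4})$, and its principal
part is scalar and constant. It is bounded relative to
$\mathsf{N}=1-\partial_{t}^{2}-\bm{\nabla}^{2}$. The commutator $[L_{1},\mathsf{N}]$ is of
second order with bounded smooth coefficients, so its form is bounded by that of
$\mathsf{N}$. These are the hypotheses of Nelson's commutator theorem (Ref.~\cite{RS},
Theorem X.37), by which $L_{1}$ is essentially self-adjoint. Since $\dot{V}_{b}$ is
bounded, $\ii L$ generates a strongly continuous semigroup in $L^{2}(\mathbb{R}^{4})$,
with the core $C_{0}^{\infty}$ and
\begin{equation}\label{bound}
  \|e^{\ii sL}\|\le e^{\kappa s},\qquad s\ge0.
\end{equation}

It should be noted that little freedom remains in this construction. If a smooth bounded
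matrix $J(x)$ is added to $K_{b}'$, the imaginary part of $L$ acquires the first-order
symbol $\mathrm{Im}[(\omega-\bm{\alpha}\mathbf{p})J]$. An estimate of the
form~(\ref{bound}) requires this symbol to be bounded below. Being odd in the momentum,
it must then vanish. Thus $J$ has to be Hermitian and commute with $\bm{\alpha}$, i.e.,
it has to be a combination of $1$ and $\gamma^{5}$ with Hermitian flavor matrices as
coefficients.

\section{Path integral for mixed Weyl neutrinos\label{sec:PATH}}

Using the identity
$[\alpha_{j}p_{j},V_{b}]_{+}=[p_{j},A_{j}]_{+}-\frac{\ii}{2}[\alpha_{j},\partial_{j}V_{b}]$,
where $A_{j}=\frac{1}{2}[\alpha_{j},V_{b}]_{+}$, we cast $L$ into the form
\begin{equation}\label{LAY}
  L=-\partial_{t}^{2}-\sum_{j=1}^{3}(p_{j}+A_{j})^{2}-Y,\qquad
  Y=V_{b}^{2}-A_{j}A_{j}-\frac{\ii}{2}[\alpha_{j},\partial_{j}V_{b}]-\ii\dot{V}_{b}.
\end{equation}
The matrices $A_{j}$ are Hermitian. They form a $U(4N)$ gauge field that rotates the spin
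and the flavor together.

Let us divide the proper time into $n$ steps, $h=s/n$, and put
\begin{equation}\label{Zn}
  Z_{n}(s)=\left[e^{-\ii hY}e^{-\ii h\partial_{t}^{2}}
  e^{-\ii h(p_{1}+A_{1})^{2}}e^{-\ii h(p_{2}+A_{2})^{2}}
  e^{-\ii h(p_{3}+A_{3})^{2}}\right]^{n}.
\end{equation}
The kernel of each factor is known exactly. For fixed $j$, let the unitary matrix
$\mathcal{S}_{j}(x)$ solve $\partial_{j}\mathcal{S}_{j}=-\ii A_{j}\mathcal{S}_{j}$, with
$\mathcal{S}_{j}=1$ at $x^{j}=0$. Then
$p_{j}+A_{j}=\mathcal{S}_{j}p_{j}\mathcal{S}_{j}^{-1}$. Hence the kernel of
$e^{-\ii h(p_{j}+A_{j})^{2}}$ is the free one-dimensional kernel times the parallel
transport along the $j$th axis. Collecting the factors, we obtain
\begin{equation}\label{PI}
  (Z_{n}f)(x_{n})=\int\prod_{k=0}^{n-1}\frac{\dd^{4}x_{k}}{\ii(4\pi h)^{2}}\,
  \exp\left[-\ii\sum_{k=0}^{n-1}\frac{(x_{k+1}-x_{k})^{2}}{4h}\right]
  \mathcal{W}[x]\,f(x_{0}),
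\end{equation}
with the spin-flavor factor
\begin{equation}\label{Wdef}
  \mathcal{W}[x]=\prod_{k=n-1}^{0}e^{-\ii hY(x_{k+1})}\,
  \mathrm{P}\exp\left(-\ii\int_{x_{k}}^{x_{k+1}}A_{j}\,\dd x^{j}\right).
\end{equation}
Later factors stand to the left. The path goes from $x_{k}$ to $x_{k+1}$ along the axes
$3,2,1,0$ in turn. The Fresnel integrals in Eq.~(\ref{PI}) are iterated limits in the
mean, as in Ref.~\cite{Nel}.

Now we use Chernoff's product formula (Ref.~\cite{EN}, Sec.~III.5). It states that, if
$F(0)=1$, $\|F(h)\|\le e^{\kappa h}$, and the strong derivative $F'(0)$ agrees with the
generator of a semigroup on a core, then $F(s/n)^{n}$ converges strongly to that
semigroup, locally uniformly in $s$. Let $F(h)$ be the bracket in Eq.~(\ref{Zn}). Four of
its factors are unitary, and $\|e^{-\ii hY}\|\le e^{\kappa h}$. By Eq.~(\ref{LAY}),
$F'(0)=\ii L$ on $C_{0}^{\infty}$. Therefore, for every admissible background,
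\begin{equation}\label{conv}
  \lim_{n\to\infty}Z_{n}(s)=e^{\ii sL},\qquad \|Z_{n}(s)\|\le e^{\kappa s}.
\end{equation}

Finally, we integrate over the proper time and define
\begin{equation}\label{Geps}
  G_{\epsilon}=-\ii e^{\ii\varphi}K_{b}'\lim_{n\to\infty}
  \int_{0}^{\infty}\dd s\,e^{-\epsilon s}Z_{n}(s)\,e^{-\ii\varphi}
  =e^{\ii\varphi}K_{b}'(L+\ii\epsilon)^{-1}e^{-\ii\varphi}.
\end{equation}
For $\mathrm{Re}\,\epsilon>\kappa$ the integral, applied to any $f\in L^{2}$, converges
absolutely. The second equality follows from Eq.~(\ref{conv}) by dominated convergence.
The operator $K_{b}'$ acts in the sense of distributions.

\section{Causal propagator in static and nonstationary backgrounds\label{sec:MAIN}}

It remains to take the limit $\epsilon\to+0$. The example of Sec.~\ref{sec:SQUARE} shows
that the resulting boundary conditions have to be verified. Let
$f\in L^{2}(\mathbb{R}^{4})$ be supported in $I\times\mathbb{R}^{3}$. We shall prove the
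following statements.

(A) \emph{Let the background be static, of any strength and with or without a gap, and
let $b=0$. Then the integral~(\ref{Geps}) converges for all $\epsilon>0$, and
$\|G_{\epsilon}f-Gf\|_{\infty}\to0$ as $\epsilon\to+0$.}

(B) \emph{Let $\Delta_{\In},\Delta_{\Out}>0$ and $w<\Delta_{\In}+\Delta_{\Out}$. Then $b$
can be chosen so that the integral~(\ref{Geps}) converges for all $\epsilon>0$ and, for
small $\epsilon$,}
\begin{equation}\label{rate}
  \|G_{\epsilon}f-Gf\|_{\infty}\le C\epsilon\|f\|.
\end{equation}

(C) \emph{Let $w$ be arbitrary and $b=0$. Suppose that $\dot{V}\to0$ as
$|\mathbf{x}|\to\infty$, uniformly in $t$, and that both $V(t,\mathbf{x})$ and
$V(-t,\mathbf{x})$ are regular. Then $G_{\epsilon}$ extends meromorphically to
$\mathrm{Re}\,\epsilon>0$, has no poles at small positive $\epsilon$, and satisfies
Eq.~(\ref{rate}) there.}

In a static region we shall use the operator $\Omega=(R^{2}-\ii\epsilon)^{1/2}$, with the
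branch fixed by
\begin{equation}\label{Omega}
  \mathrm{Re}\,\Omega\ge|R|,\qquad
  2\,\mathrm{Re}\,\Omega\;\mathrm{Im}\,\Omega=-\epsilon.
\end{equation}
In case (A) one has $\kappa=0$, and the time kernel of $(L+\ii\epsilon)^{-1}$ is
$-\ii e^{-\ii\Omega|t|}/2\Omega$. Hence,
\begin{equation}
  G_{\epsilon}(t)=-\frac{\ii}{2}\left(\mathrm{sgn}\,t+H\Omega^{-1}\right)
  e^{-\ii\Omega|t|}.
\end{equation}
The norm of this operator does not exceed $1$. By the spectral theorem, it tends strongly
to Eq.~(\ref{Gstatic}), locally uniformly in $t$. Dominated convergence gives (A).

Statements (B) and (C) rest on a common estimate. Suppose that the Hamiltonians $H$ and
$-H$ are both regular and that
\begin{equation}\label{bgap}
  |b(-t_{0})|<\Delta_{\In},\qquad |b(t_{0})|<\Delta_{\Out}.
\end{equation}
Then $R(\mp t_{0})$ have the same projectors $\Pi_{\pm}$ as $H_{\In,\Out}$, and
$|R(\mp t_{0})|\ge\delta$ for some $\delta>0$. Since $b$ contributes only a phase to the
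evolution, the results of Sec.~\ref{sec:QUANT} hold for $R$ and $-R$. We absorb
$e^{\ii\varphi}$ into $f$ and $G$.

Let $\Phi\in L^{2}(\mathbb{R}^{4})$ be any solution of $(L+\ii\epsilon)\Phi=f$ with
$\epsilon>0$, and put $\Psi=K_{b}'\Phi$. Then
\begin{equation}\label{system}
  K_{b}\Psi=f-\ii\epsilon\Phi,\qquad K_{b}'\Phi=\Psi.
\end{equation}
For $t>t_{0}$ we have $-\partial_{t}^{2}\Phi=\Omega^{2}\Phi$. In the spectral
representation of $R(t_{0})$, square integrability leaves only the decaying solution,
\begin{equation}\label{tail}
  \Phi(t)=e^{-\ii\Omega(t-t_{0})}\Phi(t_{0}),\qquad
  \|(\mathrm{Re}\,\Omega)^{1/2}\Phi(t_{0})\|^{2}
  =\epsilon\int_{t_{0}}^{\infty}\|\Phi(t)\|^{2}\dd t.
\end{equation}
Thus $\Phi(t_{0})\in\hh^{1/2}$ and $\Psi(t_{0})=(R+\Omega)\Phi(t_{0})\in\hh^{-1/2}$.
Likewise, $\Phi(-t_{0})\in\hh^{1/2}$ and $\Psi(-t_{0})=(R-\Omega)\Phi(-t_{0})$. By
Duhamel's formula and the uniqueness of distributional solutions of the Cauchy problem,
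$\Psi$ is continuous on $I$ with values in $\hh^{-1/2}$.

Let us introduce $\Theta=(\Omega+|R|)^{-1}$, for which $\|\Theta\|\le1/2\delta$ and
$\Omega-|R|=-\ii\epsilon\Theta$. Projecting the two boundary relations, we find
\begin{align}
  \Pi_{-}^{\Out}\Psi(t_{0})&=-\ii\epsilon\Theta\,\Pi_{-}^{\Out}\Phi(t_{0}),&
  \Pi_{+}^{\In}\Psi(-t_{0})&=\ii\epsilon\Theta\,\Pi_{+}^{\In}\Phi(-t_{0}),\label{bcPsi}\\
  \Pi_{+}^{\Out}\Phi(t_{0})&=\Theta\,\Pi_{+}^{\Out}\Psi(t_{0}),&
  \Pi_{-}^{\In}\Phi(-t_{0})&=-\Theta\,\Pi_{-}^{\In}\Psi(-t_{0}).\label{bcPhi}
\end{align}
Both components in Eq.~(\ref{bcPsi}) lie in $\hh$. The component
$\Pi_{-}^{\In}\Psi(-t_{0})$ equals $X_{+}^{\dagger}\Psi(t_{0})$ plus an element of $\hh$,
so it lies in $\hh$ by Eq.~(\ref{smooth}). Hence $\Psi$, and then $\Phi$, is continuous
on $I$ with values in $\hh$.

Equations~(\ref{system}) and~(\ref{bcPsi}) show that $\Psi-Gf$ solves the causal problem
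for $R$, with a source and boundary data of order $\epsilon\|\Phi\|_{\infty}$.
Equations~(\ref{system}) and~(\ref{bcPhi}) show that $\Phi$ solves the causal problem for
$-R$, with a source and boundary data of order $\|\Psi\|_{\infty}$. Applying
Eq.~(\ref{apriori}) twice, we get
\begin{equation}\label{two}
  \|\Psi-Gf\|_{\infty}\le C\epsilon\|\Phi\|_{\infty},\qquad
  \|\Phi\|_{\infty}\le C\|\Psi\|_{\infty},
\end{equation}
where $C$ does not depend on $\epsilon$. Since $\|Gf\|_{\infty}\le C\|f\|$, for small
$\epsilon$ this gives
\begin{equation}\label{key}
  \|K_{b}'\Phi-Gf\|_{\infty}\le C'\epsilon\|f\|.
\end{equation}
For $f=0$ it gives $\Psi=\Phi=0$ on $I$, and then everywhere by Eq.~(\ref{tail}) and its
analog for $t<-t_{0}$. Thus $L+\ii\epsilon$ is injective for small $\epsilon>0$.

Now we can prove (B). Equation~(\ref{DK}) applies to $H$ and to $-H$, so both are regular.
Enlarging $I$ if necessary, we choose a smooth $\dot{b}\ge\sup_{\mathbf{x}}\|\dot{V}\|$,
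supported in $I$, whose integral equals $q(\Delta_{\In}+\Delta_{\Out})$ with $q<1$. We set
$b(-t_{0})=-q\Delta_{\In}$, so that $b(t_{0})=q\Delta_{\Out}$. Then Eq.~(\ref{bgap}) holds
and $\kappa=0$. The integral~(\ref{Geps}) converges for every $\epsilon>0$, and
Eq.~(\ref{key}) is Eq.~(\ref{rate}). One can interpret $-b(t)$ as a Fermi level. It has to
move fast enough to make the proper-time evolution contractive, and it has to start and
finish inside the gap. By the example in Sec.~\ref{sec:QUANT}, the bound in (B) is sharp
in our class of backgrounds.

To prove (C), note that the evolution operator of $-H$ is the adjoint of the evolution
operator of the reversed background $V(-t,\mathbf{x})$. Hence $-H$ is regular, and
Eq.~(\ref{key}) is available. Next we show that $\dot{V}(L_{1}+\ii)^{-1}$ is compact.

Let $\Phi=(L_{1}+\ii)^{-1}f$, where $f\in L^{2}(\mathbb{R}^{4})$ is now arbitrary. For
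$t>t_{0}$ we write $\Phi=\Phi_{1}+\Phi_{2}$. Here $\Phi_{1}$ is the convolution of
$\theta(t-t_{0})f$ with the static kernel $-\ii e^{-\ii\Omega|t|}/2\Omega$ at $\epsilon=1$,
and $\Phi_{2}$ is a solution of the form~(\ref{tail}) with norm at most $2\|f\|$. In the
spectral representation, the Cauchy-Schwarz inequality and Eq.~(\ref{Omega}) give
\begin{equation}
  |\Omega|\,|\Phi_{1}(t)|^{2}+|\Omega|^{-1}|\partial_{t}\Phi_{1}(t)|^{2}
  \le\int|f(t')|^{2}\dd t'.
\end{equation}
Together with Eq.~(\ref{tail}), this bounds the Cauchy data of $\Phi$ at $t_{0}$ in
$\hh^{1/2}\times\hh^{-1/2}$ by $C\|f\|$. The operator $L_{1}$ is the d'Alembertian, up to
sign, plus lower-order terms with smooth bounded coefficients. The standard energy
estimate (Ref.~\cite{Hor}, Chap.~XXIII) therefore bounds $(\Phi,\partial_{t}\Phi)$ in the
same space for all $t\in I$. By the Rellich and Arzel\`{a}-Ascoli theorems, the map
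$f\mapsto\Phi$ is compact into $L^{2}$ of any bounded part of $I\times\mathbb{R}^{3}$.
Since $\dot{V}$ is supported in $I\times\mathbb{R}^{3}$ and vanishes at spatial infinity,
the claim follows.

By the resolvent identity, $\dot{V}(L_{1}+\ii\epsilon)^{-1}$ is compact and analytic in the
whole half-plane $\mathrm{Re}\,\epsilon>0$. Its norm is small for large $\epsilon$. The
analytic Fredholm theorem (Ref.~\cite{RS}, Theorem VI.14) then shows that
\begin{equation}
  (L+\ii\epsilon)^{-1}=(L_{1}+\ii\epsilon)^{-1}
  \left[1+\ii\dot{V}(L_{1}+\ii\epsilon)^{-1}\right]^{-1}
\end{equation}
is meromorphic there, with poles only where $L+\ii\epsilon$ has a kernel. We have seen
that there is no kernel for small $\epsilon>0$. Equation~(\ref{key}) completes the proof
of (C).

Finally, let us drop all the conditions on the gaps, on $w$, and on the localization.
Then $G$ need not exist, but the in-vacuum propagator always does:
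\begin{equation}\label{Gin}
  -\ii\langle\In|T\{\hat\psi(t)\hat\psi^{\dagger}(t')\}|\In\rangle
  =-\ii U(t,-t_{0})\left[\varrho-\theta(t'-t)\right]U(t',-t_{0})^{\dagger}.
\end{equation}
By (A), the middle factor is a path integral in the initial static background, since
$\varrho=\ii G(+0)$ there. To get the outer factors, take
$\dot{b}\ge\sup_{\mathbf{x}}\|\dot{V}\|$ and replace $b$ by $b+\Lambda$ with a constant
$\Lambda>0$. The operators
\begin{equation}
  \frac{1}{2\Lambda}e^{\ii\varphi}Le^{-\ii\varphi}
  =K+\frac{1}{2\Lambda}K\left(\ii\partial_{t}+H+2b\right),
\end{equation}
multiplied by $\ii$, generate contraction semigroups. They tend to $K$ on
$C_{0}^{\infty}$, which is a core for $K$ by the commutator theorem. The Trotter-Kato
theorem (Ref.~\cite{EN}, Sec.~III.4) turns this convergence on a core into strong
convergence of the semigroups:
\begin{equation}\label{Ulimit}
  \lim_{\Lambda\to\infty}\lim_{n\to\infty}
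  e^{\ii\varphi}Z_{n}(s/2\Lambda)e^{-\ii\varphi}=e^{\ii sK},\qquad
  (e^{\ii sK}f)(t)=U(t,t-s)f(t-s).
\end{equation}
Thus all three factors in Eq.~(\ref{Gin}) are limits of the same
integral~(\ref{PI}).

\section{Pseudoclassical action of mixed neutrinos\label{sec:ACTION}}

To interpret Eq.~(\ref{PI}) in terms of a particle action, we double the spinor space, as
was done in Euclidean space in Ref.~\cite{DHG}. Let $\alpha_{5}=\beta$ and
$\alpha_{6}=\ii\beta\gamma^{5}$, and let $\tau_{i}$ be a new set of Pauli matrices. The
matrices $\Gamma^{0}=\tau_{1}$ and $\Gamma^{A}=\ii\tau_{2}\alpha_{A}$, $A=1,2,3,5,6$,
satisfy $[\Gamma^{m},\Gamma^{n}]_{+}=2\eta^{mn}$ with
$\eta^{mn}=\mathrm{diag}(1,-1,\dots,-1)$. Their product is $\tau_{3}$. With
$P_{\mu}=\ii\partial_{\mu}$ and $\mathcal{V}=\ii\tau_{2}V_{b}$, we have
\begin{equation}\label{Qop}
  \hat{Q}=\begin{pmatrix}0&K_{b}\\K_{b}'&0\end{pmatrix}
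  =\Gamma^{\mu}P_{\mu}-\mathcal{V}.
\end{equation}
The upper diagonal block of $\hat{Q}^{2}$ is $L$.

The matrix $\mathcal{V}$ is an odd polynomial in $\Gamma^{A}$. Let $v(x,\xi)$ be its Weyl
symbol, obtained by replacing antisymmetrized products of $\Gamma^{n}$ with products of
real Grassmann variables $\xi^{n}$. Using
$\alpha_{1}\alpha_{2}\alpha_{3}=\alpha_{5}\alpha_{6}=\ii\gamma^{5}$ in Eq.~(\ref{Kdef}),
we find the flavor matrix
\begin{align}\label{vsym}
  v={}&\left[M-d\,(\mathbf{S}\mathbf{F})\right]\zeta
  +\left[M^{\dagger}-d^{\dagger}(\mathbf{S}\mathbf{F}^{\ast})\right]\bar\zeta
  -\ii g_{\mathrm{S}}^{0}\,\xi^{1}\xi^{2}\xi^{3}
  +\ii(\mathbf{g}_{\mathrm{S}}\bm{\xi})\,\xi^{5}\xi^{6}\notag\\
  &-(\mathbf{g}_{\mathrm{A}}\bm{\xi})
  -(g_{\mathrm{A}}^{0}+b)\,\xi^{1}\xi^{2}\xi^{3}\xi^{5}\xi^{6}.
\end{align}
Here $\zeta=(\xi^{5}-\ii\xi^{6})/2$, $\bar\zeta=(\xi^{5}+\ii\xi^{6})/2$,
$S_{j}=\frac{\ii}{2}\varepsilon_{jkl}\xi^{k}\xi^{l}$, and
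$g_{\mathrm{S,A}}^{\mu}=(g^{\mu}\pm g^{\mu\ast})/2$. In contrast to the action of
Ref.~\cite{DG}, the timelike variable $\xi^{0}$ does not appear in $v$. This is the
pseudoclassical reason why the parallel transport in Eq.~(\ref{Wdef}) is unitary.

Let $v_{n}=\partial v/\partial\xi^{n}$ (left derivatives), so that $v_{0}=0$, and let
$\star$ denote the product of Weyl symbols. The symbol of
$\mathcal{V}_{\mu}=\frac{1}{2}[\Gamma_{\mu},\mathcal{V}]_{+}$ is $v_{\mu}$. Squaring
Eq.~(\ref{Qop}) gives $\hat{Q}^{2}=(P-\mathcal{V})_{\mu}(P-\mathcal{V})^{\mu}-\mathcal{Y}$,
where $\mathcal{Y}$ has the symbol
\begin{equation}\label{ysym}
  y=v_{\mu}\star v^{\mu}-v\star v+\ii\xi^{\mu}\partial_{\mu}v.
\end{equation}
The upper blocks of $\mathcal{V}_{j}$ and $\mathcal{Y}$ are $A_{j}$ and $Y$.

For a fixed path, $\mathcal{W}$ is therefore the upper block of a finite-dimensional
ordered exponential. It is the limit of products of $l$ factors with the even symbols
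$1+\delta_{k}$, where $\delta_{k}=-\ii(v_{j}\Delta x^{j}+y\Delta s)_{k}$. We take $l$ even.
By Wick's theorem for the Clifford algebra, the symbol of such a product at the point
$\vartheta$ is the Gaussian Berezin average of $\prod_{k}[1+\delta_{k}(\xi_{k})]$ with mean
$\vartheta$ and covariance $\eta^{mn}\mathrm{sgn}(k-k')$. The flavor ordering is removed by
Gaussian integrals over commuting variables $c_{a}$:
\begin{equation}
  e^{\bar{c}_{l}(1+\delta_{l})\cdots(1+\delta_{1})c_{0}}
  =\int\prod_{k=1}^{l-1}\frac{\dd^{2N}c_{k}}{\pi^{N}}e^{-\bar{c}_{k}c_{k}}
  \prod_{k=1}^{l}e^{\bar{c}_{k}(1+\delta_{k})c_{k-1}}.
\end{equation}
The limit $l\to\infty$ of these exact identities is what we mean by the following
expression for the symbol of $\mathcal{W}_{ab}$:
\begin{equation}\label{Berezin}
  \left.\frac{\partial^{2}}{\partial\bar{c}_{a}(1)\partial c_{b}(0)}
  \int\mathcal{D}\xi\,\mathcal{D}\bar{c}\,\mathcal{D}c\,
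  \exp\left\{\bar{c}c(1)+\ii\int\left[\frac{\ii}{4}(\xi-\vartheta)_{n}\dd\xi^{n}
  +\ii\bar{c}\,\dd c-\bar{c}\left(v_{j}\dd x^{j}+y\,\dd s\right)c\right]\right\}
  \right|_{\bar{c}(1)=c(0)=0},
\end{equation}
with $\xi(0)+\xi(1)=2\vartheta$. This treatment of the spin follows Refs.~\cite{BM,FG}.
Worldline variables for internal indices go back to Ref.~\cite{Bal}.

We can now write the gauge-invariant action. Let $u=v_{ab}\bar{c}_{a}c_{b}$ and
$u_{n}=\partial u/\partial\xi^{n}$. Then
\begin{gather}
  S_{\mathrm{cl}}=\int_{0}^{1}\left[-\frac{z^{2}}{2e}-u_{\mu}z^{\mu}
  -\frac{e}{2}\mathcal{M}^{2}-\ii\chi u+\frac{\ii}{4}\xi_{n}\dot\xi^{n}
  +\ii\bar{c}\dot{c}+\lambda(\bar{c}c-1)\right]\dd\tau,\notag\\
  z^{\mu}=\dot{x}^{\mu}-\ii\chi\xi^{\mu},\qquad
  \mathcal{M}^{2}=u_{5}^{2}+u_{6}^{2}-(vv)_{ab}\bar{c}_{a}c_{b}
  +\ii\xi^{\mu}\partial_{\mu}u,\label{Scl}
\end{gather}
where $e$ and $\lambda$ are even and $\chi$ is odd. Expanding the $\star$ products in
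Eq.~(\ref{ysym}), one gets $y=v_{5}v_{5}+v_{6}v_{6}-vv+\ii\xi^{\mu}\partial_{\mu}v$ plus
terms with additional contractions. Hence the exponent in Eqs.~(\ref{PI})
and~(\ref{Berezin}) is $S_{\mathrm{cl}}$ in the gauge $\chi=\lambda=0$, $e=2s$, with
$\mathcal{M}^{2}$ replaced by its ordered one-particle form $\bar{c}yc$.

The action~(\ref{Scl}) results from eliminating $P_{\mu}$ in
\begin{gather}
  S_{\mathrm{H}}=\int_{0}^{1}\left[-P_{\mu}\dot{x}^{\mu}+\frac{\ii}{4}\xi_{n}\dot\xi^{n}
  +\ii\bar{c}\dot{c}+\frac{e}{2}\mathcal{H}+\ii\chi Q+\lambda(\bar{c}c-1)\right]\dd\tau,
  \notag\\
  Q=\xi^{\mu}P_{\mu}-u,\qquad
  \mathcal{H}=(P_{\mu}-u_{\mu})(P^{\mu}-u^{\mu})-\mathcal{M}^{2}.
\end{gather}
The nonzero brackets are $\{P_{\mu},x^{\nu}\}=\delta_{\mu}^{\nu}$,
$\{\xi^{m},\xi^{n}\}=-2\ii\eta^{mn}$, and $\{c_{a},\bar{c}_{b}\}=-\ii\delta_{ab}$. They give
\begin{equation}
  \frac{\ii}{2}\{\xi P,\xi P\}=P^{2},\qquad
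  \ii\{\xi P,u\}=2P^{\mu}u_{\mu}+\ii\xi^{\mu}\partial_{\mu}u,\qquad
  \frac{\ii}{2}\{u,u\}=u_{n}u^{n}+(vv)_{ab}\bar{c}_{a}c_{b}.
\end{equation}
Therefore $\{Q,Q\}=-2\ii\mathcal{H}$, and $\{Q,\mathcal{H}\}=0$ by the Jacobi identity.
Both functions commute with $\bar{c}c$. Thus the three constraints are of the first class
in any background. They generate local supersymmetry, reparametrizations, and local phase
rotations of $c$.

In the quantization we use the Weyl ordering for $\xi$ and the normal ordering for $c$,
and we order $\hat{\mathcal{H}}$ as the square of the odd constraint. The condition
$\hat{c}^{\dagger}\hat{c}=1$ selects the $N$-dimensional flavor space. There the odd
constraint is the operator~(\ref{Qop}). On states of the worldline parity $\tau_{3}=-1$
it reads $K_{b}\Psi=0$. Up to the phase $e^{\ii\varphi}$, this is Eq.~(\ref{Kdef}) with all
its nondiagonal terms. The Majorana condition is then imposed on the solutions.

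\section{Mixed Dirac neutrinos in external fields\label{sec:DIRAC}}

The proofs in Secs.~\ref{sec:QUANT}--\ref{sec:MAIN} did not use the Majorana structure of
$V$. Dirac neutrinos are described by Eq.~(\ref{Kdef}) with the upper left block of $V$ set
to zero and with arbitrary complex matrices $M$ and $d$. The system of Sec.~V of
Ref.~\cite{DG} corresponds to $M=\mathrm{diag}(m_{a})$ and $d=(\mu_{ab})$. Statements
(A)--(C) and Eqs.~(\ref{Gin})--(\ref{Ulimit}) hold without change. The action is given by
Eqs.~(\ref{vsym}) and~(\ref{Scl}) with $g_{\mathrm{S}}^{\mu}=g_{\mathrm{A}}^{\mu}=g^{\mu}/2$.

The new squaring is needed here even in the absence of matter. For one Dirac neutrino with
a magnetic moment in a uniform electric field, $\mathcal{U}=m+\ii\mu E\alpha_{3}$. The
calculation that led to Eq.~(\ref{trace}) now gives
\begin{equation}
  \mathrm{tr}\,e^{\ii s\mathcal{F}^{2}}=4e^{\ii s(p^{2}-m^{2}+\mu^{2}E^{2})}
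  \cos\left(2s\mu E\sqrt{\omega^{2}-p_{3}^{2}-m^{2}}\right).
\end{equation}
It grows exponentially in the cone $|p_{3}|>|\omega|$ for any $\mu E\neq0$. On the
contrary, the operator $e^{\ii sL}$ is unitary in this background, and (A) applies.

\section{Conclusion\label{sec:CONCL}}

We have constructed a convergent worldline path integral for any number of mixed Majorana
or Dirac neutrinos in inhomogeneous matter and electromagnetic fields. It accounts exactly
for the nondiagonal potentials and the transition moments. We have proved that it gives the
causal propagator in all static backgrounds and, up to a sharp bound on the total variation,
in nonstationary ones. We have also obtained the corresponding pseudoclassical action and
checked that its constraints are of the first class.

The usual representation was shown to diverge for a spacelike matter potential, and to give
a noncausal Green function when this potential exceeds the mass. For a single Majorana
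neutrino in static unpolarized matter at rest, one has
$\gamma^{5}\mathcal{U}\gamma^{5}=\gamma^{0}\mathcal{U}\gamma^{0}$. The two proper-time
operators are then unitarily equivalent, and statement (A) justifies the proper-time
formula on which Ref.~\cite{DG} is based.

Let us indicate the limits of these results. The backgrounds are classical, smooth, and
bounded, and radiative corrections are not included. The operator $L$ and the slicing refer
to the Lorentz frame in which the vacua are defined. Above the bound in (B), we do not claim
that a single proper-time integral converges for all $\epsilon>0$. There one has to use the
continuation (C) or the composition~(\ref{Gin}).

\end{document}
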